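\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A Splitting Criterion for Sub Hopf Algebras]{A Splitting Criterion for Natural Sub Hopf Algebras of Tensor Algebras and the Indecomposable Summands of Lie Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a natural sub Hopf algebra of the tensor algebra generated by Lie elements is a natural coalgebra summand if and only if, in the degrees of the generators, its primitives are summands of the restricted Lie powers. This contains a theorem of Li, Lei and Wu. We show that the largest proper such summands omit exactly one indecomposable summand of the $p^r$th Lie power for each $r$. As applications, we find the vertices and sources of all indecomposable summands of the Lie module $\Lie(n)$, and we prove that its non-projective part has exponentially small relative dimension.
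\end{abstract}

\maketitle

\section{Introduction}

Natural coalgebra decompositions of tensor algebras owe their interest to homotopy theory. The homology of a loop suspension is a tensor algebra, and Selick and Wu~\cite{SW} showed that a natural coalgebra decomposition
\begin{equation}\label{eq1.1}
T(V)\cong A(V)\otimes B(V)
\end{equation}
in characteristic $p$ is realized by a natural product decomposition of the loop suspensions of $p$-torsion suspensions. The factors $B$ that are sub Hopf algebras can be realized by loop spaces~\cite{GTW}. One therefore wants to recognize these factors, to make them as large as possible, and to know what remains in $A$.

Let $\bfk$ be a field of characteristic $p>0$, and regard $T(V)$ as a Hopf algebra with $V$ primitive. Write $L_n(V)\subseteq L^{\res}_n(V)\subseteq V^{\otimes n}$ for the components of the free Lie algebra $L(V)$ and of the free restricted Lie algebra $L^{\res}(V)$. The latter is the space of primitives of $T(V)$. A natural graded sub Hopf algebra $B$ of $T$ is \textit{coalgebra-split} if its inclusion has a natural coalgebra retraction. We write $P_nB=B\cap L_n^{\res}$.

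Selick and Wu constructed the smallest natural coalgebra retract $A^{\min}$ of $T$ containing $V$, together with a complementary coalgebra-split sub Hopf algebra $B^{\max}$. They proved that $A^{\min}$ has primitives only in the degrees $p^r$. Li, Lei and Wu~\cite[Theorem 1.1]{LLW} found explicit examples: for any set of integers $m_i>1$ prime to $p$, the Lie powers $L_{m_ip^r}$ with $r\geq0$ generate a coalgebra-split sub Hopf algebra. Each sequence $m_i,m_ip,\ldots$ may also be truncated~\cite[Theorem 5.3]{LLW}. These results use whole Lie powers as generators, and allow no generators in the degrees $p^r$. Our main theorem has neither restriction and gives a necessary and sufficient condition.

\begin{thm}\label{thm1.1}
Let $I$ be a set of positive integers, and let $X_n$ be any subfunctor of $L_n$ for each $n\in I$. Then the sub Hopf algebra $B$ of $T$ generated by the $X_n$ is coalgebra-split if and only if
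$$
P_nB \textrm{ is a direct summand of the functor } L^{\res}_n \textrm{ for each } n\in I.
$$
Every coalgebra-split sub Hopf algebra of $T$ is obtained in this way.
\end{thm}

The theorems of~\cite{LLW} just quoted are the case $P_nB=L_n^{\res}$. Indeed $L_n^{\res}$ is spanned by the $p^j$th powers of the elements of the $L_{n/p^j}$. The earlier criteria, \cite[Theorem 8.6]{SW} and \cite[Theorem 5.2]{LLW}, ask for a linear retraction from all of $T$ onto $B$, or for the projectivity of the indecomposables of $B$. Theorem~\ref{thm1.1} leads to new explicit examples and to the converse of \cite[Theorem 5.3]{LLW}; see subsection~\ref{sub5.3}.

Next we determine how large $B$ can be. In a decomposition of $L^{\res}_{p^r}$ into indecomposable functors, exactly one summand is nonzero on one-dimensional spaces. We call it $S_r$. It contains the powers $a^{p^r}$ for $a\in V$, and it is unique up to isomorphism.

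\begin{thm}\label{thm1.2}
\begin{enumerate}
\item If $B\neq T$ is coalgebra-split, then $L^{\res}_{p^r}/P_{p^r}B$ has a summand isomorphic to $S_r$ for every $r\geq0$.
\item There is a coalgebra-split sub Hopf algebra $B$ with
$$
L_n^{\res}/P_nB\cong\begin{cases}S_r&\textrm{if } n=p^r,\\ 0&\textrm{if $n$ is not a power of $p$}.\end{cases}
$$
\item The primitives of $A^{\min}$ of degree $p^r$ form an indecomposable functor, isomorphic to $S_r$.
\end{enumerate}
\end{thm}

Thus the largest algebra in \cite[Theorem 1.1]{LLW} can be enlarged until a single indecomposable summand is missing in each degree $p^r$, and no further without becoming all of $T$.

Both theorems come from a description of the summands of Lie powers. Let $\Lie(n)$ be the multilinear part of $L_n$, a module over $\Sigma_n$, and let $\Lie^{\max}(n)$ be a maximal projective summand. For $p^d\mid n$, let $E_d\leq\Sigma_n$ be an elementary abelian group of order $p^d$ acting freely on the $n$ letters. It is unique up to conjugacy. For groups $Q<E$, let $\Omega_{E/Q}$ be the kernel of the augmentation $\bfk[E/Q]\to\bfk$.

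\begin{thm}\label{thm1.3}
\begin{enumerate}
\item Every indecomposable summand of $\Lie(n)$ has vertex $E_d$ for some $d$. Those with vertex $E_d$ correspond bijectively, with multiplicities preserved, to the indecomposable summands of $\Lie^{\max}(n/p^d)$. For $n=p^r$, the only one with vertex $E_r$ is the multilinear part of $S_r$.
\item The module $\End_{\bfk}(\Lie(n))$ is a $p$-permutation module. The source of a summand with vertex $E=E_d$ is an endo-permutation module whose class in the Dade group of $E$ is
$$
\sum_{c=1}^d\ \sum_{|E:Q|=p^c}\Bigl(\prod_{i=1}^{c-1}(1-p^i)\Bigr)[\Omega_{E/Q}].
$$
\end{enumerate}
\end{thm}

When $p^2\nmid n$, part (1) is due to Erdmann and Schocker~\cite{ES} and part (2) to Lim and Tan~\cite{LT}. Bryant, Danz, Erdmann and M\"uller~\cite{BDEM} reduced the problem of vertices and sources to $n=p^r$ and solved it by computer for $n=8$, $p=2$ and for $n=9$, $p=3$. They asked whether elementary abelian vertices and endo-permutation sources occur in general, and what the classes of the sources are. Theorem~\ref{thm1.3} answers these questions.

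\begin{thm}\label{thm1.4}
There are constants $\kappa>0$ and $0<\theta<1$, depending only on $p$, such that for all $n\geq1$
$$
1-\frac{\dim\Lie^{\max}(n)}{\dim\Lie(n)}\leq\kappa\theta^n.
$$
\end{thm}

Bryant, Lim and Tan~\cite[Theorem 1.2]{BLT} proved that the left side tends to $0$ as $n$ runs over the integers that are not powers of $p$, and conjectured that this restriction is unnecessary. Theorem~\ref{thm1.4} proves that conjecture, with an exponential rate. We do not compute $\dim S_r$ or the multiplicities of the individual projective modules in $\Lie^{\max}(n)$.

The proofs combine two known tools. The James--Hopf maps, used as in~\cite{Wu,SW,LLW}, produce many summands of $L_n^{\res}$. The fixed point sets of the partition complex, computed by Arone and Brantner~\cite{AB} following Arone, Dwyer and Lesh~\cite{ADL}, show that there is no room for any others.

The plan is as follows. Section~\ref{sec2} treats subfunctors of tensor powers and coalgebra retractions. In section~\ref{sec3} we bound the number of summands of $\Lie(n)$ and compute their sources. In section~\ref{sec4} we use $p$th powers to show that the bound is attained. Theorems~\ref{thm1.1} and~\ref{thm1.2} are proved in section~\ref{sec5}, and Theorems~\ref{thm1.3} and~\ref{thm1.4} in section~\ref{sec6}.

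\section{The Structure on Subfunctors of the Tensor Algebra}\label{sec2}

The material in this section is essentially contained in \cite{SW,Wu,LLW}. We give proofs of the forms we need. Functors are defined on finite dimensional vector spaces and extended by direct limits. Maps between functors are natural, and \textit{summand} means direct summand.

\subsection{Multilinear Parts}
Let $T_n(V)=V^{\otimes n}$, and let $x_1,\ldots,x_n$ be the standard basis of $\bfk^n$. For $J\subseteq\{1,\ldots,n\}$ let $\mathrm{pr}_J$ be the corresponding coordinate projection of $\bfk^n$. For a functor $F$, let $\gamma_n(F)$ be the image of the idempotent
$$
\varepsilon=\sum_J(-1)^{n-|J|}F(\mathrm{pr}_J)
$$
on $F(\bfk^n)$. It is a $\bfk\Sigma_n$-module under permutation of the basis. For $F=T_n$, the operator $\varepsilon$ is the projection onto the span $\gamma_n\cong\bfk\Sigma_n$ of the multilinear monomials. For $F\subseteq T_n$ we have $\gamma_n(F)=F(\bfk^n)\cap\gamma_n$.

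\begin{lem}\label{lem2.1}
Let $F$ be a subfunctor of $T_n$.
\begin{enumerate}
\item The maps $T_n\to F$ are the substitutions $\hat z\colon a_1\cdots a_n\mapsto z(a_1,\ldots,a_n)$ with $z\in\gamma_n(F)$. In particular $\End(T_n)=\End_{\Sigma_n}(\gamma_n)$ is spanned by the place permutations.
\item A map $f\colon F\to T_n$ that vanishes on $\gamma_n(F)$ is zero.
\item Every map $F\to T_n$ extends to an endomorphism of $T_n$.
\item $F$ is a summand of $T_n$ if and only if $\gamma_n(F)$ is projective.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is naturality with respect to the linear maps $x_i\mapsto a_i$.

(2). Suppose that $f(u)\neq0$ with $u\in F(V)$. Choose a linear map $\xi\colon V\to\bfk^n$ such that $x_1\cdots x_n$ has nonzero coefficient in $T_n(\xi)f(u)$. Then $f(\varepsilon F(\xi)u)=\varepsilon T_n(\xi)f(u)\neq0$.

(3). The module $\gamma_n$ is injective, so the restriction to $\gamma_n(F)$ extends to an endomorphism of $\gamma_n$. Now apply (1) and (2).

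(4). If $\gamma_n(F)$ is projective, it is injective, so $e\gamma_n=\gamma_n(F)$ for an idempotent $e\in\End(T_n)$. By (1) the image of $e$ lies in $F$, and by (2) $e$ is the identity on $F$. The converse is clear.
\end{proof}

As in~\cite{LLW}, a subfunctor satisfying (4) is called \textit{$T_n$-projective}.

\subsection{Restricted Lie Powers}\label{sub2.2}
We use the following standard consequences of the Poincar\'e--Birkhoff--Witt theorem and Jacobson's formula~\cite[Chapter V]{J}. If $\mathfrak g$ is a graded Lie subalgebra of $L(V)$, the subalgebra of $T(V)$ that it generates is $U(\mathfrak g)$. The primitives of $U(\mathfrak g)$ have as a basis the elements $b^{p^j}$, where $j\geq0$ and $b$ runs over a homogeneous basis of $\mathfrak g$. Also $(y+y')^p\equiv y^p+y'^p$ modulo $L(V)$ for $y,y'\in L^{\res}(V)$.

In particular $\gamma_n(L^{\res}_n)=\gamma_n(L_n)=\Lie(n)$. By Lemma~\ref{lem2.1}(1), every map $T_n\to L_n^{\res}$ has image in $L_n$. Hence
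\begin{equation}\label{eq2.1}
\textrm{every $T_n$-projective subfunctor of $L_n^{\res}$ lies in $L_n$.}
\end{equation}
Put $\Lambda_n=\End(L_n^{\res})$.

\begin{prop}\label{prop2.2}
Every element of $\Lambda_n$ preserves $L_n$, and restriction gives isomorphisms $\Lambda_n\cong\End(L_n)\cong\End_{\Sigma_n}(\Lie(n))$.
\end{prop}
\begin{proof}
Extend $g\in\End_{\Sigma_n}(\Lie(n))$ to $\tilde g\in\End(T_n)$. It preserves $L_n$, which is spanned by substitutions into $\Lie(n)$. For $0<i<n$, the composite of $\tilde g|_{L_n^{\res}}$ with the component $T_n\to T_i\otimes T_{n-i}$ of the comultiplication vanishes on $\Lie(n)$. By Lemma~\ref{lem2.1}(2) it is zero, so $\tilde g$ preserves $L_n^{\res}$. The same lemma shows that the extensions of $g$ to $L_n$ and to $L_n^{\res}$ are unique.
\end{proof}

Thus the decompositions of $L_n^{\res}$, $L_n$ and $\Lie(n)$ correspond to one another, and the Krull--Schmidt theorem holds for them.

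The space $L^{\res}_{p^r}(\bfk)$ is one-dimensional. So exactly one term $S_r$ in a decomposition of $L^{\res}_{p^r}$ into indecomposables is nonzero on $\bfk$. By naturality, $a^{p^r}\in S_r(V)$ for all $a\in V$. If $S'_r$ comes from another decomposition, the composite of the projections $S_r\to S'_r\to S_r$ is the identity on $S_r(\bfk)$. It is not nilpotent, so it is an automorphism, and $S_r\cong S_r'$.

\subsection{James--Hopf Maps}
Write $\langle y\rangle$ for the generator of $T(V^{\otimes m})$ given by $y\in V^{\otimes m}$. For a word $a_1\cdots a_n$, write $a_J$ for the subword indexed by $J$. Define $H_m\colon T(V)\to T(V^{\otimes m})$ by $H_m(1)=1$ and
$$
H_m(a_1\cdots a_n)=\sum\langle a_{J_1}\rangle\cdots\langle a_{J_s}\rangle.
$$
The sum is over the partitions of $\{1,\ldots,n\}$ into $m$-element sets, listed so that $\max J_1<\cdots<\max J_s$.

\begin{lem}\label{lem2.3}
$H_m$ is a natural coalgebra map, and $H_m(y_1\cdots y_s)=\langle y_1\rangle\cdots\langle y_s\rangle$ for $y_1,\ldots,y_s\in L_m^{\res}(V)$.
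\end{lem}
\begin{proof}
The comultiplication is $\psi(a_1\cdots a_n)=\sum_Ja_J\otimes a_{J^c}$. On a word, both $\psi H_m$ and $(H_m\otimes H_m)\psi$ give the same sum, indexed by a partition into $m$-element sets together with a subset of its parts.

Let $\psi'$ be the part of $\psi$ in which the last letter goes to the right factor. Then $H_m(u)=\sum H_m(u')\langle u''\rangle$, where $\sum u'\otimes u''$ is the component of $\psi'(u)$ with right factor of length $m$. We have
$$
\psi'(y_1\cdots y_s)=\psi(y_1)\cdots\psi(y_{s-1})\psi'(y_s).
$$
The right factors of $\psi(y_i)$ have length $0$ or $m$, and those of $\psi'(y_s)$ have positive length. So the component in question is $y_1\cdots y_{s-1}\otimes y_s$, and induction on $s$ completes the proof.
\end{proof}

\subsection{Coalgebra Retractions}

\begin{lem}\label{lem2.4}
Let $B$ be a natural graded sub Hopf algebra of $T$.
\begin{enumerate}
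\item $B$ is coalgebra-split if and only if each $B_n$ is a summand of $T_n$. In that case each $P_nB$ is a summand of $L_n^{\res}$, and $B$ is generated by $B\cap L$.
\item Suppose that $B$ is generated by $T_n$-projective subfunctors $Y_n\subseteq L_n$, $n\geq1$, and that each $Y_n$ meets the subalgebra generated by $Y_1,\ldots,Y_{n-1}$ trivially. Then $B\cong T(\bigoplus_nY_n)$ and $B$ is coalgebra-split.
\end{enumerate}
\end{lem}
\begin{proof}
(1). A coalgebra retraction preserves primitives. Followed by projection to degree $n$, it gives retractions $T_n\to B_n$ and $L_n^{\res}\to P_nB$.

Conversely let $\rho_n\colon T_n\to B_n$ be retractions. We construct graded coalgebra maps $r_n\colon T\to B$ that are the identity on $B_j$ for $j\leq n$. Let $r_0$ be the counit followed by the unit. Given $r_{n-1}$, the element $\delta(b)=b-r_{n-1}(b)$ is primitive for every $b\in B_n(V)$. Let $h$ be $H_n$ followed by the Hopf map $T(V^{\otimes n})\to B(V)$ extending $\delta\rho_n$. Since $T$ is cocommutative, the convolution $r_n=r_{n-1}*h$ is a coalgebra map. It equals $r_{n-1}$ below degree $n$ and $r_{n-1}+\delta\rho_n$ in degree $n$. The $r_n$ therefore converge to a retraction.

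Finally, $B(V)$ is primitively generated~\cite[Proposition 6.13]{MM}, so $B_n=D_n+P_nB$, where $D_n$ consists of the decomposable elements. Applying $\varepsilon$, we can write $\rho_n(x_1\cdots x_n)=z'+z''$ with $z'\in\gamma_n(D_n)$ and $z''\in\gamma_n(P_nB)\subseteq\Lie(n)$. Substitution gives $B_n=D_n+B\cap L_n$.

(2). By \cite[Theorem 4.4]{MM}, $T(V)$ is a free $B(V)$-module. The resolution $0\to T(V)\otimes V\to T(V)\to\bfk\to0$ shows that $\mathrm{Tor}_2^{B(V)}(\bfk,\bfk)=0$. Hence $B(V)$ is the tensor algebra on any minimal graded generating subspace, such as $\bigoplus_nY_n(V)$. Thus $B_n$ is a direct sum of tensor products $Y_{i_1}\otimes\cdots\otimes Y_{i_s}$, each isomorphic to a summand of $T_n$. So $\gamma_n(B_n)$ is projective, and Lemma~\ref{lem2.1}(4) and part (1) apply.
\end{proof}

\section{The Structure on Lie Modules}\label{sec3}

\subsection{Brauer Quotients}
Let $G$ be a finite group. A \textit{$p$-permutation module} is a summand of a finite dimensional permutation $\bfk G$-module. For a $p$-subgroup $Q$, the \textit{Brauer quotient} of a module $U$ is the $N_G(Q)/Q$-module
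$$
U(Q)=U^Q\Big/\sum_{R<Q}\Tr_R^Q(U^R),
$$
and $\Br_Q\colon U^Q\to U(Q)$ denotes the projection. For a $G$-set $X$ we have $\bfk[X](Q)=\bfk[X^Q]$. On $p$-permutation modules the construction commutes with duals and tensor products. For these facts and for vertices we refer to~\cite{Th}. The next lemma goes back to Bouc~\cite{Bouc}.

\begin{lem}\label{lem3.1}
Let $D$ be a bounded complex of $p$-permutation modules and let $i$ be an integer. Suppose that, for every $p$-subgroup $Q$, the complex $D(Q)$ has no homology outside degree $i$. Then $D$ is the direct sum of $H_i(D)$, placed in degree $i$, and a contractible complex of $\bfk G$-modules.
\end{lem}
\begin{proof}
Let $f\colon U\to W$ be a map of $p$-permutation modules with every $f(Q)$ surjective. By induction on $|Q|$, each $U^Q\to W^Q$ is surjective. So every map $\bfk[G/Q]\to W$ lifts to $U$. Since $W$ is a summand of a sum of modules $\bfk[G/Q]$, the map $f$ is a split surjection.

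If the lowest nonzero term of $D$ has degree less than $i$, this applies to the differential into that term, and we can split the term off in a contractible summand. The dual argument removes the highest term if its degree exceeds $i$. Repeat until only degree $i$ remains.
\end{proof}

\subsection{The Partition Complex}
For $n\geq2$, let $\Pi_n$ be the order complex of the poset of proper nontrivial partitions of $\{1,\ldots,n\}$. We use two published results. First, the reduced homology of $\Pi_n$ is concentrated in degree $n-3$, and
\begin{equation}\label{eq3.1}
M_n:=\tilde H_{n-3}(\Pi_n;\bfk)\cong\Lie(n)^*\otimes\mathrm{sgn};
\end{equation}
see~\cite{Wachs,Rob}. Put $M_1=\bfk$. The second result is the homological form of the description in~\cite[Section 1]{AB} of the fixed points of $p$-groups.

\begin{thm}[Arone--Brantner]\label{thm3.2}
Let $Q\neq1$ be a $p$-subgroup of $\Sigma_n$. If $Q$ is not conjugate to any $E_d$, then $\Pi_n^Q$ is contractible. If $Q=E_d$ and $n=mp^d$, then $N_{\Sigma_n}(Q)/Q=O\rtimes\Gamma$, where $O=Q^m/Q$ and $\Gamma=\GL_d(\F_p)\times\Sigma_m$. The reduced homology of $\Pi_n^Q$ is concentrated in degree $m+d-3$, where it is
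$$
\Ind_\Gamma^{O\rtimes\Gamma}(\St_d\boxtimes M_m).
$$
Here $\St_d$ is the Steinberg module of $\GL_d(\F_p)$.
\end{thm}

Let $C$ be the augmented chain complex of $\Pi_n$ over $\bfk$. Its terms are permutation modules, and $C(Q)$ is the augmented chain complex of $\Pi_n^Q$. Thus $W_Q=H_*(C(Q))$ always lies in a single degree. This means that $C$ is an endosplit $p$-permutation resolution in the sense of Rickard~\cite{Ri}; see Miller~\cite[Proposition 3.3]{Mi}. The first paragraph of the next proof is the standard argument for such complexes.

Let $\pi(m)$ be the number of indecomposable summands of $\Lie^{\max}(m)$. Summands are always counted with multiplicity.

\begin{prop}\label{prop3.3}
$\End_\bfk(\Lie(n))$ is a $p$-permutation module. Each indecomposable summand of $\Lie(n)$ has some $E_d$ as a vertex, and at most $\pi(n/p^d)$ summands have vertex $E_d$.
\end{prop}
\begin{proof}
We may assume $n\geq2$ and, by~\eqref{eq3.1}, replace $\Lie(n)$ by $M_n$. Let $G=\Sigma_n$ and let $D=\End_\bfk(C)$, a differential graded algebra with $G$-action. Using matrix units as a permutation basis, we get $D(Q)\cong\End_\bfk(C(Q))$ as differential graded algebras with $N_G(Q)$-action. The homology of $D(Q)$ is therefore $\End_\bfk(W_Q)$, in degree $0$. By Lemma~\ref{lem3.1}, $D$ is the sum of $\mathcal A=H_0(D)=\End_\bfk(M_n)$ and a contractible complex. So $\mathcal A$ is a $p$-permutation module, and the ring map $H_0(D^Q)\to\mathcal A^Q$ is bijective. For the same reason, the ring map $H_0(D^Q)\to H_0(D(Q))$ induces an equivariant ring isomorphism
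\begin{equation}\label{eq3.2}
\mathcal A(Q)\cong\End_\bfk(W_Q).
\end{equation}

Fix a decomposition of $M_n$ into indecomposables, and let $e_1,\ldots,e_t$ be the projections onto the summands with vertex $Q$. Put $\bar N=N_G(Q)/Q$. By the basic properties of vertices~\cite[\S\S11, 17, 18]{Th}, we have $e_i=\Tr_Q^G(a_i)$ for some $a_i\in\mathcal A^Q$, and
$$
0\neq\Br_Q(e_i)=\Tr_1^{\bar N}(\Br_Q(a_i)).
$$
By~\eqref{eq3.2} and Higman's criterion, the orthogonal idempotents $\Br_Q(e_i)$ split off $t$ nonzero projective $\bfk\bar N$-summands from $W_Q$. If $t>0$, Theorem~\ref{thm3.2} forces $Q$ to be conjugate to some $E_d$.

For $d=0$ the bound is the definition of $\pi(n)$. Let $d\geq1$ and take $O$-coinvariants. This functor sends $W_Q$ to $\St_d\boxtimes M_m$. Since $O$ is a normal $p$-subgroup, it sends nonzero projective modules to nonzero projective $\bfk\Gamma$-modules. Thus $\St_d\boxtimes M_m$ has at least $t$ indecomposable projective summands. The module $\St_d$ is absolutely simple, so the indecomposable summands of $\St_d\boxtimes M_m$ are the $\St_d\boxtimes U$ with $U$ an indecomposable summand of $M_m$. If $\St_d\boxtimes U$ is projective, then so is $U$, by restriction to $\Sigma_m$. Hence $t\leq\pi(m)$.
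\end{proof}

\subsection{Sources}
We recall some facts from~\cite{Dade} and \cite[\S\S28--29]{Th}. A module $U$ for a $p$-group $E$ is an \textit{endo-permutation module} if $\End_\bfk(U)$ is a permutation module. If also $\End_\bfk(U)(E)\neq0$, then $U$ has, up to isomorphism, a unique indecomposable summand with vertex $E$. Its isomorphism class is denoted by $[U]$. These classes form the \textit{Dade group}, with addition given by tensor product and negation by duality. A permutation module with a trivial summand has class $0$. If $|E:Q|=p$, then $[\Omega_{E/Q}]$ is zero for $p=2$ and has order $2$ for odd $p$. In both cases
\begin{equation}\label{eq3.3}
(p-1)[\Omega_{E/Q}]=0.
\end{equation}

\begin{prop}\label{prop3.4}
The restriction of $\Lie(n)$ to $E=E_d$, $d\geq1$, is an endo-permutation module with the class given in Theorem~\ref{thm1.3}(2).
\end{prop}
\begin{proof}
Write $n=mp^d$. For $R\leq E$ of order $p^j$, the homology of $C(R)$ is nonzero and lies in degree $h(R)=n/p^j+j-3$. By~\eqref{eq3.2}, the class $[M_n]$ is defined. Define integers $a_Q$ for $Q\leq E$ by
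$$
h(R)=\sum_{R\leq Q\leq E}a_Q.
$$
For $Q<E$ let $C_Q$ be the complex $\bfk[E/Q]\to\bfk$ in degrees $1$ and $0$. Its homology is $\Omega_{E/Q}$. The homology of $C_Q(R)$ is nonzero, and lies in degree $1$ if $R\leq Q$ and in degree $0$ otherwise. Form
$$
D=C\otimes\bigotimes_{Q<E}C_Q^{\otimes(-a_Q)},
$$
where negative powers are powers of the dual. Every $D(R)$ has nonzero homology, concentrated in degree $a_E$. By Lemma~\ref{lem3.1}, $H_*(D)$ is a permutation $\bfk E$-module with nonzero Brauer quotient at $E$, so it has a trivial summand. Hence $[M_n]=\sum_{Q<E}a_Q[\Omega_{E/Q}]$, and $[\Lie(n)]=-[M_n]$ by~\eqref{eq3.1}.

Let $|E:Q|=p^c$ with $c\geq1$, and put
$$
\Phi(x)=\sum_{i=0}^c(-1)^ip^{\binom i2}\binom ci_{\!p}x^i=\prod_{i=0}^{c-1}(1-p^ix),
$$
where $\binom ci_p$ is the Gaussian binomial coefficient. A subgroup $R\geq Q$ with $|R:Q|=p^i$ has $h(R)=mp^{c-i}+d-c+i-3$. M\"obius inversion in the lattice of subspaces therefore gives
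$$
a_Q=mp^c\Phi(1/p)+(d-c-3)\Phi(1)+\Phi'(1).
$$
Here $\Phi(1)=0$ and $\Phi'(1)=-\prod_{i=1}^{c-1}(1-p^i)$. The first term is zero if $c\geq2$. If $c=1$ it is $m(p-1)$, which contributes nothing by~\eqref{eq3.3}.
\end{proof}

\section{The $p$th Power Map on Summands}\label{sec4}

Until subsection~\ref{sub4.3}, the field $\bfk$ is perfect.

\subsection{Lifting Endomorphisms}
By subsection~\ref{sub2.2}, $y\mapsto y^p$ induces a natural semilinear bijection
$$
L_m^{\res}(V)\longrightarrow L^{\res}_{pm}(V)/L_{pm}(V).
$$
Elements of $\Lambda_{pm}$ preserve $L_{pm}$. So there is a ring homomorphism $v\colon\Lambda_{pm}\to\Lambda_m$ defined by
$$
f(y^p)\equiv\bigl(v(f)(y)\bigr)^p\pmod{L_{pm}(V)}.
$$
We have $v(f)=0$ if and only if the image of $f$ lies in $L_{pm}$. If $e$ is an idempotent with image $X$, then the image of $v(e)$ is the functor $\nu(X)$ given by
$$
\nu(X)(V)=\{y\in L_m^{\res}(V)\mid y^p\in X(V)+L_{pm}(V)\}.
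$$

\begin{lem}\label{lem4.1}
Let $n=mp^d$, and let $g\in\Lambda_m$ have image in a $T_m$-projective subfunctor $Y$ of $L_m^{\res}$. Then there is $f\in\Lambda_n$ that factors through the composite functor $S_d\circ Y$ and satisfies $v^d(f)=g$. Moreover $v^j(f)=0$ whenever $j>d$ and $p^j\mid n$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem2.1}, $g$ extends to $\tilde g\colon T_m\to Y$. Put $q=p^d$ and let $f$ be the composite
$$
L_n^{\res}(V)\xrightarrow{H_m}L_q^{\res}(V^{\otimes m})\xrightarrow{L_q^{\res}(\tilde g)}L_q^{\res}(Y(V))\longrightarrow S_d(Y(V))\longrightarrow L_n^{\res}(V).
$$
The third map is the projection. The fourth is the restriction of the Hopf map $T(Y(V))\to T(V)$. For $y\in L_m^{\res}(V)$, Lemma~\ref{lem2.3} gives $H_m(y^q)=\langle y\rangle^q$. The projection onto $S_d$ fixes the $q$th powers of generators. Hence $f(y^q)=g(y)^q$. Applying the definition of $v$ a total of $d$ times gives $v^d(f)=g$. If $p\mid m$, then $v(g)=0$, since $Y\subseteq L_m$ by~\eqref{eq2.1}.
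\end{proof}

\subsection{The Correspondence Theorem}

\begin{thm}\label{thm4.2}
The operation $\nu$ sends the $T_{pm}$-projective summands of $L^{\res}_{pm}$ to zero. It induces a bijection, preserving multiplicities, from the isomorphism classes of the other indecomposable summands of $L_{pm}^{\res}$ to the isomorphism classes of all indecomposable summands of $L_m^{\res}$.
\end{thm}
\begin{proof}
The ring $\Lambda_m/\rad\Lambda_m$ is a product of simple rings, one for each isomorphism class of indecomposable summands. Let $\bar\Lambda_m$ be the product of the factors belonging to $T_m$-projective summands, and let $\omega_m\colon\Lambda_m\to\bar\Lambda_m$ be the projection. For each $n$ consider the ring homomorphism
$$
\Theta_n\colon\Lambda_n\longrightarrow\prod_{p^d\mid n}\bar\Lambda_{n/p^d},\qquad f\longmapsto\bigl(\omega_{n/p^d}\,v^d(f)\bigr)_d.
$$

We first show that $\Theta_n$ is surjective. Let $m=n/p^d$, and let $e$ be the projection of $L_m^{\res}$ onto the sum of the $T_m$-projective terms in a decomposition into indecomposables. Since $\omega_m(e)=1$, every element of $\bar\Lambda_m$ has the form $\omega_m(eg)$. By Lemma~\ref{lem4.1} applied to $eg$, the image of $\Theta_n$ contains an element with any prescribed $d$th coordinate and with all later coordinates zero. Surjectivity follows by descending induction on $d$.

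The target is semisimple, so $\Theta_n$ factors through $\Lambda_n/\rad\Lambda_n$. The length of this ring as a module over itself is the number of indecomposable summands of $\Lie(n)$. By Proposition~\ref{prop3.3} this is at most $\sum_d\pi(n/p^d)$, which is the length of the target. Therefore
\begin{equation}\label{eq4.1}
\Theta_n\colon\Lambda_n/\rad\Lambda_n\xrightarrow{\ \cong\ }\prod_{p^d\mid n}\bar\Lambda_{n/p^d}.
\end{equation}

Now $\Theta_{pm}=(\omega_{pm},\Theta_m\circ v)$. Comparing~\eqref{eq4.1} for $pm$ and for $m$, we see that $v$ maps the product of the simple factors of $\Lambda_{pm}/\rad\Lambda_{pm}$ outside $\bar\Lambda_{pm}$ isomorphically onto $\Lambda_m/\rad\Lambda_m$. An idempotent is primitive exactly when it is primitive modulo the radical, and two primitive idempotents have isomorphic images exactly when they belong to the same simple factor. This gives the bijection. The first assertion follows from~\eqref{eq2.1}.
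\end{proof}

Let $X$ be an indecomposable summand of $L_n^{\res}$. If $p\nmid n$, then $X$ is $T_n$-projective by Proposition~\ref{prop3.3}. So in general there is a least $d\geq0$ for which $\nu^d(X)$ is $T_{n/p^d}$-projective. We call $d$ the \textit{height} of $X$. By Theorem~\ref{thm4.2}, $\nu^d$ gives a bijection, preserving multiplicities, between the summands of height $d$ and the indecomposable summands of $\Lie^{\max}(n/p^d)$.

\begin{cor}\label{cor4.3}
If $X$ has height $d$, it is isomorphic to a summand of $S_d\circ\nu^d(X)$.
\end{cor}
\begin{proof}
Let $e$ be an idempotent with image $X$. Apply Lemma~\ref{lem4.1} to $g=v^d(e)$ and $Y=\nu^d(X)$. Then $v^d(efe)=g$ is a nonzero idempotent, so $efe$ is not nilpotent. It is thus an automorphism of $X$, and it factors through $S_d\circ Y$.
\end{proof}

Part (1) of the next corollary is the converse of~\eqref{eq2.1} for summands.

\begin{cor}\label{cor4.4}
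\begin{enumerate}
\item A summand of $L_n^{\res}$ that lies in $L_n$ is $T_n$-projective.
\item Let $B$ be coalgebra-split, and write $L_n^{\res}=P_nB\oplus Z_n$ for each $n$. Then the number of indecomposable summands of $Z_{pm}$ that are not $T_{pm}$-projective equals the number of all indecomposable summands of $Z_m$.
\end{enumerate}
\end{cor}
\begin{proof}
(1). We may assume that the summand $X$ is indecomposable and that $p\mid n$. Then $\nu(X)=0$, and Theorem~\ref{thm4.2} applies.

(2). By Lemma~\ref{lem2.4}(1), $B$ is generated by the Lie algebra $B\cap L$. The basis in subsection~\ref{sub2.2} shows that $P_{pm}B$ is spanned by $B\cap L_{pm}$ and the $p$th powers of the elements of $P_mB$. Thus $\nu(P_{pm}B)=P_mB$. If $e$ is the projection onto $Z_{pm}$ along $P_{pm}B$, then $v(e)$ has kernel $P_mB$. Hence $\nu(Z_{pm})\cong Z_m$, and Theorem~\ref{thm4.2} applies.
\end{proof}

\subsection{Changing the Ground Field}\label{sub4.3}
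Over $\F_p$ the map $\Theta_n$ is linear. Since $\F_p$ is a splitting field for the symmetric groups, the right side of~\eqref{eq4.1} is then a product of matrix algebras over $\F_p$. So the indecomposable summands of $\Lie(n)$ over $\F_p$ are absolutely indecomposable, and over any field $\bfk$ the indecomposable summands are their scalar extensions. Their multiplicities, dimensions and vertices do not depend on $\bfk$.

Corollary~\ref{cor4.4} also holds over any $\bfk$. Indeed, by Lemma~\ref{lem2.1}, a summand of $L_n^{\res}$ or of $T_n$ is the image of that functor under a linear combination of place permutations. The same operators define summands over the algebraic closure of $\bfk$. This extension of scalars preserves inclusions and primitives, and preserves coalgebra-split sub Hopf algebras by Lemma~\ref{lem2.4}(1). It preserves and reflects projectivity and, as just shown, the indecomposability of summands of $L_n^{\res}$.

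\section{Proofs of Theorems~\ref{thm1.1} and~\ref{thm1.2}}\label{sec5}

In this section $\bfk$ is any field of characteristic $p$. When generators of $B$ are specified, $B[n]$ denotes the subalgebra generated by those of degree at most $n$. It agrees with $B$ in degrees at most $n$.

\subsection{The Splitting Criterion}
\begin{proof}[Proof of Theorem~\ref{thm1.1}]
The necessity of the condition and the last assertion are in Lemma~\ref{lem2.4}(1).

Suppose that the condition holds. We construct $T_n$-projective subfunctors $Y_n\subseteq L_n$ such that $Y_n\cap B[n-1]=0$ and $Y_1,\ldots,Y_n$ generate $B[n]$. Lemma~\ref{lem2.4}(2) will then show that $B$ is coalgebra-split.

Assume that $Y_1,\ldots,Y_{n-1}$ have been found. If $n\notin I$, take $Y_n=0$. Let $n\in I$. We have $B_n=B[n-1]_n+X_n$, and $X_n$ is primitive, so
\begin{equation}\label{eq5.1}
P_nB=P_nB[n-1]+X_n.
\end{equation}
By Lemma~\ref{lem2.4}, $B[n-1]$ is coalgebra-split. Hence $P_nB[n-1]$ is a summand of $L_n^{\res}$, and so of $P_nB$. By hypothesis $P_nB$ is a summand of $L_n^{\res}$. We can therefore write
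$$
P_nB=P_nB[n-1]\oplus Y_n,\qquad L_n^{\res}=P_nB[n-1]\oplus Y_n\oplus Z_n.
$$
Let $e\in\Lambda_n$ be the projection onto $Y_n$. By~\eqref{eq5.1} and Proposition~\ref{prop2.2},
$$
Y_n=e(P_nB)=e(X_n)\subseteq e(L_n)\subseteq L_n.
$$
By Corollary~\ref{cor4.4}(1), $Y_n$ is $T_n$-projective. It is primitive, so it meets $B[n-1]$ trivially. By~\eqref{eq5.1}, $B[n-1]$ and $Y_n$ generate $B[n]$. This completes the induction.
\end{proof}

\noindent\textbf{Note.} One cannot replace $L_n^{\res}$ by $L_n$ in the criterion. The algebra $B$ generated by $L_p$ has $B\cap L_p=L_p$. It is not coalgebra-split, because $\gamma_p(B_p)=\Lie(p)$ has dimension $(p-1)!$ and so is not projective.

\subsection{The Largest Coalgebra-Split Sub Hopf Algebras}
\begin{proof}[Proof of Theorem~\ref{thm1.2}]
(1). Since $B\neq T$, the summand $B_1$ of $T_1$ is zero. By Lemma~\ref{lem2.4}(1), $B$ is generated by Lie elements of degree at least $2$, and these vanish when $V=\bfk$. So a complement of $P_{p^r}B$ in $L_{p^r}^{\res}$ is nonzero on $\bfk$. It therefore has a summand isomorphic to $S_r$.

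(2). Put $Y_1=0$ and $Z_1=L_1$. For $n\geq2$, suppose that $Y_1,\ldots,Y_{n-1}$ have been chosen and generate a coalgebra-split algebra $B[n-1]$. Choose any decomposition
$$
L_n^{\res}=P_nB[n-1]\oplus Y_n\oplus Z_n
$$
in which $Y_n$ is $T_n$-projective and $Z_n$ has no nonzero $T_n$-projective summand. By~\eqref{eq2.1} and Lemma~\ref{lem2.4}(2), each $B[n]$ is coalgebra-split, and so is the algebra $B$ generated by all the $Y_n$. We have $L_n^{\res}=P_nB\oplus Z_n$.

If $n>1$ is prime to $p$, then $L_n^{\res}$ is $T_n$-projective, so $Z_n=0$. By Corollary~\ref{cor4.4}(2), $Z_{pm}$ and $Z_m$ have the same number of indecomposable summands. Hence $Z_n=0$ unless $n$ is a power of $p$, and each $Z_{p^r}$ is indecomposable. By (1), $Z_{p^r}\cong S_r$.

(3). We use the following results of~\cite{SW}. Every coalgebra-split $B$ occurs in a decomposition~\eqref{eq1.1}. The functor $A^{\min}$ is a retract of every natural coalgebra retract of $T$ that contains $V$. Finally, $T\cong A^{\min}\otimes B^{\max}$ with $B^{\max}$ coalgebra-split.

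In~\eqref{eq1.1} we have $P_nA\cong L_n^{\res}/P_nB$. Taking $B$ as in (2) shows that $P_{p^r}A^{\min}$ is isomorphic to a summand of $S_r$. Applying (1) to $B^{\max}$ shows that it is nonzero.
\end{proof}

\begin{example}
Let $p=2$. The algebra generated by the $L_n$ with $n$ not a power of $2$ meets $L_8$ in $[L_3,L_5]$. The multilinear part of this functor has dimension $\binom83\cdot2!\cdot4!=2688$, so its codimension in $\Lie(8)$ is $2352$. For the algebra in Theorem~\ref{thm1.2}(2) the codimension is $\dim\gamma_8(S_3)$. By Theorem~\ref{thm1.3} and the computation in~\cite{BDEM}, this is $816$.
\end{example}

\subsection{Explicit Examples}\label{sub5.3}
A central idempotent $\eta$ of $\bfk\Sigma_n$ acts on $\Lie(n)$ and so defines a central idempotent of $\Lambda_n$. We say that $\eta$ is \textit{principal} if it acts as the identity on the trivial module. Erdmann and Tan~\cite{ET} proved that the non-projective summands of $\Lie(n)$ lie in the principal block. Hence, if $\eta$ is not principal, $\eta L_n^{\res}$ is $T_n$-projective and equals $\eta L_n$.

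\begin{cor}\label{cor5.2}
For each $n$ let $\eta_n$ be a central idempotent of $\bfk\Sigma_n$, possibly zero. The sub Hopf algebra $B$ generated by the $\eta_nL_n$ is coalgebra-split if and only if $L_m\subseteq B$ whenever $\eta_{pm}$ is principal.
\end{cor}
\begin{proof}
Assume the condition, and suppose inductively that $B[n-1]$ is coalgebra-split. The summand $P_nB[n-1]$ is stable under the central element $\eta_n$. We claim that $\eta_nL_n^{\res}\subseteq P_nB$. This is clear if $p\nmid n$ or $\eta_n$ is not principal. Otherwise $n=pm$, and the summand $P_mB$ of $L_m^{\res}$ contains $L_m$. By Lemma~\ref{lem2.1}(2) it equals $L_m^{\res}$. Then $L_n^{\res}=L_n+P_nB[n-1]$, and multiplication by $\eta_n$ gives the claim. It follows that
$$
P_nB=\eta_nL_n^{\res}\oplus(1-\eta_n)P_nB[n-1]
$$
is a summand of $L_n^{\res}$. By Theorem~\ref{thm1.1}, $B[n]$ is coalgebra-split. This holds for all $n$, so $B$ is coalgebra-split by the same theorem.

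Conversely, let $B$ be coalgebra-split and $\eta_{pm}$ principal. The summand $P_{pm}B$ contains $\eta_{pm}L_{pm}$, and hence $\eta_{pm}L_{pm}^{\res}$ by Lemma~\ref{lem2.1}(2). Its complement is therefore $T_{pm}$-projective. Corollary~\ref{cor4.4}(2) gives $P_mB=L_m^{\res}$.
\end{proof}

For instance, the $L_n$ with $n$ not a power of $p$, together with all the non-principal block components of the $L_{p^r}$, generate a coalgebra-split sub Hopf algebra. This algebra involves no choices.

\begin{cor}
The sub Hopf algebra $B$ generated by the $L_n$ with $n\in I$ is coalgebra-split if and only if either $1\in I$, or $m\in I$ whenever $pm\in I$.
\end{cor}
\begin{proof}
If $1\in I$, then $B=T$. Let $1\notin I$. By Corollary~\ref{cor5.2} it suffices to show that $L_m\not\subseteq B$ for $m\notin I$. This is clear for $m=1$. For $m\geq2$, the component $B_m$ is spanned by products of at least two Lie elements of degree at least $2$. Map $T(\bfk^2)$ to the upper triangular $2\times2$ matrices by $x_1\mapsto e_{12}$ and $x_2\mapsto e_{22}$. All these products go to zero, whereas $[\cdots[x_1,x_2],\ldots,x_2]$ goes to $e_{12}$.
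\end{proof}

\section{Decompositions of Lie Powers}\label{sec6}

\subsection{Composite Functors}
For a sum $Y=\bigoplus_{n\geq1}Y_n$ of subfunctors $Y_n\subseteq T_n$, put
$$
\chi_Y(t)=\sum_n\dim\gamma_n(Y_n)\,t^n/n!.
$$

\begin{lem}\label{lem6.1}
\begin{enumerate}
\item If $F$ is a summand of $L_q^{\res}$ and each $Y_n$ is $T_n$-projective, then $\chi_{F\circ Y}(t)=\dim\gamma_q(F)\,\chi_Y(t)^q/q!$.
\item The module $\gamma_{qm}(L_q^{\res}\circ T_m)$ is induced from a subgroup $\Sigma_q\leq\Sigma_{qm}$ that has $m$ orbits of size $q$.
\end{enumerate}
\end{lem}
\begin{proof}
The functors $Y_i$ and $F$ are cut out of $T_i$ and $L_q^{\res}$ by linear combinations of place permutations. So $Y(\bfk^n)$ has a basis of multihomogeneous elements, and $F(Y(\bfk^n))$ is graded by multidegree in this basis. Consider the unordered sets of $q$ basis elements that together involve each of $x_1,\ldots,x_n$ exactly once. The multilinear part of $F(Y(\bfk^n))$ is a direct sum of copies of $\gamma_q(F)$, one for each such set. The number of these sets has exponential generating function $\chi_Y(t)^q/q!$, which proves (1).

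For $Y=T_m$ use the basis of words. Then $\Sigma_{qm}$ permutes the sets transitively, and the stabilizer of a set is the group $\Sigma_q$ permuting its $q$ words. This proves (2).
\end{proof}

\subsection{Vertices}
\begin{proof}[Proof of Theorem~\ref{thm1.3}]
(1). By subsection~\ref{sub4.3} we may assume that $\bfk$ is perfect. It suffices to show that a summand $X$ of height $d$ has vertex $E_d$. Let $q=p^d$ and $m=n/q$. By Corollary~\ref{cor4.3}, $X$ is isomorphic to a summand of $L_q^{\res}\circ T_m$. By Lemma~\ref{lem6.1}(2), $\gamma_n(X)$ has a vertex whose orbits have size at most $q$. By Proposition~\ref{prop3.3}, this vertex is conjugate to $E_j$ for some $j\leq d$.

For each $j$, exactly $\pi(n/p^j)$ summands have height $j$, and at most $\pi(n/p^j)$ have vertex $E_j$. By induction on $d$, the summands of height $j<d$ account for all summands with vertex $E_j$. Hence $\gamma_n(X)$ has vertex $E_d$.

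For $n=p^r$ there is just one summand of height $r$, since $\pi(1)=1$. The projection $e$ onto $S_r$ fixes $a^{p^r}$ for $a\in V$, so $v^r(e)=1$. Thus this summand is $S_r$.

(2). The first assertion is in Proposition~\ref{prop3.3}. A summand of $\Lie(n)$ with vertex $E$ has a source among the indecomposable summands with vertex $E$ of its restriction to $E$. By Proposition~\ref{prop3.4}, these all have the stated class.
\end{proof}

\noindent\textbf{Note.} It is also asked in~\cite{BDEM} whether the non-projective part of $\Lie(p^r)$ is always indecomposable. By Theorem~\ref{thm1.3}, for $r\geq1$ it has $\pi(1)+\pi(p)+\cdots+\pi(p^{r-1})$ indecomposable summands. For $p=2$ we have $\pi(8)>0$, since $[L_3,L_5]\cong L_3\otimes L_5$ is $T_8$-projective. So the answer is negative for $\Lie(16)$.

\subsection{Dimensions}
Put $\sigma_r=\dim\gamma_{p^r}(S_r)/(p^r)!$. Since $\dim\Lie(n)=(n-1)!$, we have $\sigma_r\leq p^{-r}$.

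\begin{lem}\label{lem6.2}
There is a real number $\rho$ with $1<\rho\leq\sqrt2$ such that $\sigma_r\leq4\rho^{-p^r}$ for all $r$.
\end{lem}
\begin{proof}
Let $B\cong T(Y)$ be the algebra constructed for Theorem~\ref{thm1.2}(2). Its primitives are $L^{\res}(Y)$. By Lemma~\ref{lem6.1}(1), their series is $-\log(1-\chi_Y(t))$, whereas that of $L^{\res}$ is $-\log(1-t)$. Subtracting and exponentiating gives
$$
\sum_na_nt^n:=\exp\Bigl(\sum_r\sigma_rt^{p^r}\Bigr)=\frac{1-\chi_Y(t)}{1-t}.
$$
The coefficients of $\chi_Y$ are nonnegative, so the $a_n$ are nonincreasing. Hence
$$
\sigma_r\leq a_{p^r}\leq a_{p^r-1}.
$$
For $1<\rho\leq\sqrt2$, put $u_j=\sigma_j\rho^{p^j}$ and $U_r=\sum_{j<r}u_j$. Every expression of $p^r-1$ as a sum of powers of $p$ has at least $r$ terms, and all terms are less than $p^r$. Expanding the exponential therefore gives
\begin{equation}\label{eq6.1}
u_r\leq\rho\cdot\rho^{p^r-1}a_{p^r-1}\leq2\sum_{i\geq r}U_r^i/i!\qquad(r\geq1).
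\end{equation}
Choose $r_0\geq1$ with $2\sum_{r\geq r_0}\sum_{i\geq r}4^i/i!\leq1$. Since $\sum_j\sigma_j\leq2$, we can choose $\rho$ so close to $1$ that $U_{r_0}\leq3$. Then~\eqref{eq6.1} and induction give $U_r\leq4$ for all $r$. In particular $u_r\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.4}]
By subsection~\ref{sub4.3} we may assume that $\bfk$ is algebraically closed. The group $\Sigma_m$ has an abelian subgroup of order prime to $p$ and at least $2^{\lfloor m/3\rfloor}$, generated by disjoint transpositions or disjoint $3$-cycles. The regular module is a sum of modules induced from one-dimensional modules of this subgroup. So every indecomposable projective $\bfk\Sigma_m$-module has dimension at most $2^{-\lfloor m/3\rfloor}m!$.

Let $n=mq$ with $q=p^d$ and $d\geq1$. Let $Y$ run over the $T_m$-projective terms in a decomposition of $L_m^{\res}$ into indecomposables, and put $w_Y=\dim\gamma_m(Y)/m!$. Then $\sum_Yw_Y\leq1$. By Corollary~\ref{cor4.3} and Lemmas~\ref{lem6.1}(1) and~\ref{lem6.2}, the summands of $\Lie(n)$ of height $d$ have total dimension at most
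$$
n!\,\sigma_d\sum_Yw_Y^q\leq4\,n!\,\rho^{-q}\,2^{-(q-1)\lfloor m/3\rfloor}\leq4\,n!\,\rho^{-q(1+\lfloor m/3\rfloor)}\leq4\,n!\,\rho^{-n/3}.
$$
Here we used $2^{q-1}\geq\rho^q$. There are at most $\log_2n$ possible values of $d$, so
$$
1-\frac{\dim\Lie^{\max}(n)}{(n-1)!}\leq4n(\log_2n)\rho^{-n/3}.
$$
The theorem follows with any $\theta$ strictly between $\rho^{-1/3}$ and $1$.
\end{proof}

\end{document}
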